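\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title{Cheeger cuts of $k$-NN graphs with a bounded number of neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheeger cuts of the $k$-NN graph on $n$ random points in $\R^d$ are known to converge to continuum Cheeger sets when $\log n\ll k\ll n$ and $d\ge3$. We show that $k$ need not grow. For every $d\geq2$ there is an integer $k_*(d)$ such that the Cheeger cuts of the largest component converge almost surely, to the same sets, whenever $k_*(d)\le k\ll n$. For $k<k_*(d)$ the variational limit is trivial. The threshold is bounded by an absolute constant and equals $2$ in all high dimensions. For the whole graph and any $k\ll n$, consistency holds as soon as the graph is connected.
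\end{abstract}

\maketitle

\noindent\textbf{\textit{Keywords---}} $k$-NN graph, Cheeger cut, Gamma-convergence, continuum percolation, stochastic homogenization.

\section{Introduction}

This paper asks how many neighbors a $k$-NN graph needs for its balanced cuts to be consistent. Let $X_n$ consist of $n$ independent samples from a density $\rho$ on a domain $D\subset\R^d$. Join two points if either is among the $k$ nearest neighbors of the other. Garc\'ia Trillos \cite{GT} proved that the Cheeger cuts of this graph converge to the minimizers of a continuum Cheeger problem, with perimeter weighted by $\rho^{1-1/d}$, provided that
\[ \log n\ll k\ll n\quad(d\ge3),\qquad (\log n)^{3/2}\ll k\ll n\quad(d=2). \]

For small $k$ the graph is disconnected and its Cheeger value is zero. In a square the transition occurs at $k$ of order $\log n$ \cite{BBSW}. We therefore pose the problem on the largest component, which changes nothing in the range above. Our main result extends that range to
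\[ k_*(d)\le k\ll n \]
and shows that the limit degenerates when $k<k_*(d)$. For fixed $k$ the limiting energy carries a homogenized constant $\sigma_k$. The weight is still $\rho^{1-1/d}$, because the $k$-NN rule is invariant under rotations and dilations. A graph with $O(n)$ edges thus finds the same clusters as the graphs of \cite{GT}. In high dimension two neighbors suffice, and one does not.

Two difficulties arise below the connectivity threshold. First, a long dangling piece of the largest component could be a better cut than any macroscopic set. Excluding such pieces is a percolation problem, and adding a point to a $k$-NN graph can destroy connections. We show, without correlation inequalities, that $\sigma_k>0$ alone implies that nearby large components are connected locally, even at $\partial D$. Second, an optimal interface may seek out the atypical regions of the cloud. We bound the energy from below in typical cubes, using a divergence-free flow, and then show that the remaining cubes can be ignored.

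We close with a discussion of related work. The $TL^1$ approach to graph cuts comes from \cite{GS,GSBLB}. For $\veps$-graphs, M\"uller and Penrose \cite{MP} proved consistency in every dimension $d\ge2$ when the degree is $\gg\log n$, and rates appear in \cite{GMT}. The spectral results for $k$-NN graphs in \cite{CG} also need degrees at least logarithmic. For bounded mean degree, Armstrong and Venkatraman \cite{AV} treated the Laplacian of a supercritical $\veps$-graph. Braides and Piatnitski \cite{BP} found the $\Gamma$-limit of the cut functional of the planar Poisson--Delaunay graph, and we borrow their idea of erasing small contours. Gold \cite{Go1,Go2} studied Cheeger problems for Bernoulli percolation on $\Z^d$. For the FK-Ising model, the passage from positive surface tension to a well-behaved supercritical phase is due to Bodineau \cite{Bo}; see also \cite{Se}. We use seeds as in \cite{BGN}, and the classical exploration by shells \cite[Chapter 7]{Gr}. Our argument in high dimension is modeled on the proof by H\"aggstr\"om and Meester \cite{HM} that the $2$-NN graph percolates there.

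\subsection{Outline}
Section \ref{setup} contains the assumptions, the results and some preliminaries. The proofs are in Section \ref{proofs}. Appendix \ref{appA} bounds $k_*(d)$, and Appendix \ref{appB} proves two lattice lemmas.

\section{Set-up and main results}\label{setup}

Let $d\ge2$, and let $D\subset\R^d$ be open, bounded and connected, with Lipschitz boundary. Let $d\nu=\rho\,dx$ be a probability measure on $D$, with $\rho$ continuous and $0<\rho_{min}\le\rho\le\rho_{max}<\infty$. Let $X_n$ be the first $n$ terms of an i.i.d.\ sequence with law $\nu$. We write $x\sim y$ if one of $x,y$ is among the $k=k_n$ nearest neighbors of the other. Let $\cC_n$ be a largest component of this graph, and let $\mu_n$ be the uniform probability measure on $\cC_n$.

\subsection{The discrete and continuum problems}
With $\bar\veps_n=(k/n)^{1/d}$, put
\[ GTV(u):=\frac1{n^2\bar\veps_n^{\,d+1}}\sum_{x\in X_n}\sum_{y\sim x}|u(x)-u(y)|,\qquad TV_\rho(u):=\int_D\rho^{1-1/d}\,d|Du|. \]
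Functions on $\cC_n$ are extended by zero, and $TV_\rho=\infty$ outside $BV(D)$. The two Cheeger problems are
\begin{align}
h_n&:=\min_{\emptyset\ne A\subsetneq\cC_n}\frac{GTV(\one_A)}{\frac1n\min\{|A|,|\cC_n\setminus A|\}},\label{hn}\\
h&:=\min_{0<\nu(A)<1}\frac{TV_\rho(\one_A)}{\min\{\nu(A),\nu(D\setminus A)\}}\in(0,\infty).\label{h}
\end{align}

Let $\cP$ be a Poisson process of intensity $k$ on $\R^d$. Let $\PP_0$ be the law of $\omega=\cP\cup\{0\}$, equipped with its $k$-NN graph. Let $\theta_k$ be the probability that the component of $0$ is infinite. The \emph{surface tension} is
\begin{equation}\label{sigma}
\sigma_k:=\frac1k\inf_\chi\EE_0\sum_{y\sim0}\big|y_1+\chi(\omega-y)-\chi(\omega)\big|.
\end{equation}
Here $\chi$ ranges over the bounded measurable functions of the configuration in a bounded ball. The number $k^{1+1/d}\sigma_k$ is the same infimum at unit intensity, so it is nondecreasing in $k$. Define
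\[ k_*(d):=\min\{k:\sigma_k>0\},\qquad\theta_\infty:=1,\qquad\sigma_\infty:=\alpha_d^{-1-1/d}\int_{B(0,1)}|z_1|\,dz, \]
where $\alpha_d=|B(0,1)|$. The constant $\sigma_\infty$ is the one in \cite{GT}.

\subsection{Main results}

\begin{theorem}\label{main}
Suppose that $k_n/n\to0$ and $k_n\to\kappa\in\mathbb N\cup\{\infty\}$. If $\kappa<\infty$, suppose that $\rho$ is uniformly continuous. The following hold with probability one.
\begin{enumerate}
\item[(i)] If $\kappa\ge k_*(d)$, then
\[ \frac{|\cC_n|}n\to\theta_\kappa>0,\qquad h_n\to\frac{\sigma_\kappa}{\theta_\kappa}\,h>0. \]
If $A_n$ solves \eqref{hn}, every subsequence of $(\mu_n,\one_{A_n})$ has a further subsequence that converges in $TL^1$ to $(\nu,\one_A)$, for some solution $A$ of \eqref{h}.
\item[(ii)] If $\kappa<k_*(d)$, then $\min\{|\cC_n|/n,\,h_n\}\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{threshold}
We have $2\le k_*(d)<\infty$ for every $d\ge2$, and $k_*(d)=2$ for all sufficiently large $d$. In particular $\sup_dk_*(d)<\infty$.
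\end{theorem}

\begin{corollary}\label{cor}
Let $k_n$ be any sequence of positive integers with $k_n/n\to0$. The following hold with probability one.
\begin{enumerate}
\item[(a)] If $k_n\ge k_*(d)$ and $\rho$ is uniformly continuous, the solutions of \eqref{hn} converge as in Theorem \ref{main}(i).
\item[(b)] Along the indices $n$ for which the graph is connected, the Cheeger value of the whole graph tends to $\sigma_\infty h$, and its minimizers converge in the same sense. For all other $n$ that value is zero.
\end{enumerate}
\end{corollary}

Theorem \ref{main} rests on the next two results.

\begin{theorem}[$\Gamma$-convergence]\label{gamma}
In the setting of Theorem \ref{main}(i), with probability one the functionals $GTV$ on $L^1(\mu_n)$ $\Gamma$-converge in $TL^1$ to $\sigma_\kappa TV_\rho$.
\end{theorem}

\begin{theorem}[Compactness]\label{compact}
In the same setting, with probability one, $(\mu_n,u_n)$ is precompact in $TL^1$ whenever $\|u_n\|_{L^1(\mu_n)}+GTV(u_n)$ is bounded.
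\end{theorem}

\begin{remark}
For $\kappa<k_*(d)$, Lemma \ref{limsup} shows that the $\Gamma$-limit of $GTV$ on $X_n$ is identically zero. Thus our results cover every $k$ with a nontrivial variational limit.
\end{remark}

\begin{remark}
Let $k_c(d)$ be the least $k$ with $\theta_k>0$. Our proofs give $k_c(d)\le k_*(d)$, with equality for large $d$. We expect equality for all $d$ but do not prove it, and we give no numerical bound on $k_*(d)$ for small $d$.
\end{remark}

\subsection{Preliminaries}
The $TL^1$ distance \cite{GS} between $(\mu,u)$ and $(\nu,v)$ is the infimum of $\int(|x-y|+|u(x)-v(y)|)\,d\pi$ over couplings $\pi$ of $\mu$ and $\nu$. For Lipschitz $g$ it is at most
\begin{equation}\label{TL}
\|u-g\|_{L^1(\mu)}+(1+\Lip g)\,W_1(\mu,\nu)+\|g-v\|_{L^1(\nu)},
\end{equation}
where $W_1$ is the Wasserstein distance. We say that $F_n$ $\Gamma$-converges to $F$ if $\liminf F_n(u_n)\ge F(u)$ whenever $u_n\to u$, and every $u$ is the limit of a sequence with $\limsup F_n(u_n)\le F(u)$.

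We use three known results.
\begin{enumerate}
\item[(F1)] If $(\log n)^{3/2}\ll k_n\ll n$, then Theorems \ref{main}(i), \ref{gamma} and \ref{compact} hold with $X_n$ in place of $\cC_n$ \cite[Section 2.2]{GT}. In particular $\cC_n=X_n$ eventually.
\item[(F2)] The $k$-NN graph of $\cP$ has at most one infinite component $\cC_\infty$, and none if $k=1$ \cite{HM}.
\item[(F3)] Let $r_x$ be the distance from a vertex $x$ to its $k$-th neighbor. No point lies in more than $C_dk$ of the balls $\overline{B(x,r_x)}$ (the cone argument of \cite{St}). In particular all degrees are $O(k)$.
\end{enumerate}

If $y$ is among the $k$ nearest neighbors of $x$, we call $\overline{B(x,|x-y|)}$ a \emph{ball} of the edge $xy$. A path is \emph{certified in} $V$ if each of its edges has a ball contained in $V$. This depends only on the points in $V$. An edge survives any change of the configuration that keeps its endpoints and adds no point to that ball.

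\begin{lemma}\label{flow}
There is a translation-covariant function $f(x,y)=-f(y,x)\in[-1,1]$ on the edges of $\cP$ such that $\sum_{y\sim x}f(x,y)=0$ for all $x$ and $\EE_0\sum_{y\sim0}f(0,y)\,y=k\sigma_ke_1$.
\end{lemma}

\begin{proof}
Consider the finite measure $m(F)=\EE_0\sum_{y\sim0}F(\omega,y)$. By the Mecke formula it is invariant under $(\omega,y)\mapsto(\omega-y,-y)$. The function $y_1$ and the gradients $\chi(\omega-y)-\chi(\omega)$ are odd under this map. By \eqref{sigma} and Hahn--Banach, some $f$ with $|f|\le1$ annihilates all gradients and has $m(fy_1)=k\sigma_k$. Replace $f$ by its odd part. Then $\EE_0[\chi\sum_{y\sim0}f]=0$ for all $\chi$, so $\sum_{y\sim0}f=0$. Finally, average $f$ over the coordinate reflections that fix $e_1$.
\end{proof}

The next two lemmas are proved in Appendix \ref{appB}. A subset $\mathcal B$ of a lattice cube $\Lambda\subset\Z^d$ is \emph{$(\delta,m)$-sparse} if $|S\cap\mathcal B|\le\delta|S|$ for every $\ell^\infty$-connected $S\subset\Lambda$ with $|S|\ge m$. A lattice edge is \emph{bad} if it has an endpoint in $\mathcal B$, and \emph{good} otherwise.

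\begin{lemma}\label{erase}
Let $0<\delta\le1/(8d)$.
\begin{enumerate}
\item[(a)] Suppose that the events $\{z\in\mathcal B\}$ are independent for sites at mutual distance greater than $b$, and have probability at most a sufficiently small $p(\delta,b,d)>0$. Then $\mathcal B$ is $(\delta,m)$-sparse with probability at least $1-2|\Lambda|e^{-m}$.
\item[(b)] If $\mathcal B$ is $(\delta,m)$-sparse, then for each $a:\Lambda\to\R$ there is $v:\Lambda\to\R$ with $|\nabla v|\le|\nabla a|$ on every edge, and
\[ \sum_{\rm bad}|\nabla v|\le8d\delta\sum_{\rm good}|\nabla a|,\qquad\sum_\Lambda|v-a|\le C_d\,m\sum_{\rm all}|\nabla a|. \]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{oriented}
Let $F\subset\{0,\dots,I\}^2$ be random, with $\PP(S\subset F)\le6^{-4|S|}$ for every $S$. With probability tending to one as $m\to\infty$, uniformly in $I>2m$, there is an up-right path from $[0,m]^2$ to $[I-m,I]^2$ that avoids $F$, except possibly at its last site.
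\end{lemma}

\section{Proofs of Theorems}\label{proofs}

\subsection{From surface tension to connections}
For fixed $k$ we work with the following property of $\cP$:
\begin{equation}\label{H}
\lim_{m\to\infty}\liminf_{L\to\infty}\PP\big(\text{a path in $B(0,2L)$ joins $B(0,m)$ to $B(Le_1,m)$}\big)=1.
\end{equation}
It implies $\theta_k>0$, and hence $k\ge2$.

\begin{proposition}\label{sigmaH}
If $\sigma_k>0$, then \eqref{H} holds.
\end{proposition}

\begin{proof}
\textbf{Step 1: ballistic paths.} On a finite component, $\sum_x\sum_{y\sim x}f(x,y)(y-x)=0$. By mass transport, all the flux in Lemma \ref{flow} therefore comes from the event $\{0\in\cC_\infty\}$, which must have positive probability. Let $\QQ$ be the probability measure proportional to $\deg(0)\one_{\{0\in\cC_\infty\}}\PP_0$.

Given a unit vector $e$, rotate $f$ so that its flux points along $e$. Let a walk $Y$ start at $0$ and jump from $x$ to $y\sim x$ with probability $(1+\frac12f(x,y))/\deg(x)$. Since $f$ is antisymmetric and divergence-free, $\omega-Y_j$ is a stationary Markov chain under $\QQ$. Every edge can be crossed in both directions. So by (F2), invariant sets of the chain correspond to translation-invariant events of $\cP$, and the chain is ergodic. Extend it to $j\in\Z$. The ergodic theorem gives
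\begin{equation}\label{ballistic}
Y_j/j\to Ve\quad\text{as }j\to\pm\infty,\qquad\text{with }V>0.
\end{equation}
Let $p^\pm=e_1\pm e_2/4$, and let $\Pi$ be a finite $\frac1{100}$-dense subset of $B(p^+,\frac1{50})\cup B(p^-,\frac1{50})$. Run one walk in the direction of each $p\in\Pi$, independently given $\omega$.

\textbf{Step 2: seeds.} Let $W=\{y:|y-y_1e_1|<y_1+b\}$ and $W_T=W\cap\{y_1\le T\}$. By \eqref{ballistic} the $j$-th step has length $o(|j|)$. We can therefore fix $b>0$ so that, with positive probability, all the paths $(Y_j)_{j\ge0}$ are certified in $W$. Let $H_T$ be the event that all the paths $(Y_j)_{j\le0}$ are certified in $\{y_1<T\}$. For the same reason, $\QQ(H_T)\to1$ as $T\to\infty$.

A \emph{pattern} is an integer $T\ge1$ together with finitely many disjoint rational boxes in $W_T\setminus\{0\}$. Its \emph{members} are the configurations consisting of $0$ and one point in each box. Given a pattern, a vertex $x$ is a \emph{seed} if $(\omega-x)\cap W_T$ is a member. We say that $x$ \emph{leads to} $x'$ if they are joined by a path certified in $(x+W)\cap\{y_1<x'_1+T\}$. Let $A_r$ be the event that, for each $p\in\Pi$, the origin leads to a seed in $B(rp,r/100)$. For large $r$ it is determined by $\omega\cap W_{1.1r}$.

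We claim that for each $\delta>0$ there is a pattern such that, for all large integers $r$,
\begin{equation}\label{seed}
\PP_0(A_r\mid\omega\cap W_T=\zeta)\ge1-2\delta\quad\text{for every member }\zeta.
\end{equation}
Call a pattern \emph{admissible} if $\QQ(\{0\text{ is a seed}\}\cap H_T)>0$. Let $A$ be the event that, for every admissible pattern, $A_r$ holds for all large $r$. This event is determined by $\omega\cap W$. For an admissible pattern, ergodicity gives each walk a positive asymptotic frequency of times $j$ at which $Y_j$ is a seed and $(Y_i)_{i\le j}$ is certified in $\{y_1<(Y_j)_1+T\}$. By \eqref{ballistic}, $A$ thus holds almost surely when the forward paths are certified in $W$. Hence $\QQ(A)>0$.

Let $Z_T$ be the set of $\zeta$ with $\PP_0(A\mid\omega\cap W_T=\zeta)>1-\delta$. By martingale convergence we can fix $T$ with
\[ \QQ(\{\omega\cap W_T\in Z_T\}\cap H_T)>0. \]
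Almost surely there are no ties among distances, no edge ball is tangent to $\partial W$, and only finitely many edge balls come near $W_T$. So small displacements of the points of $W_T\setminus\{0\}$ do not change the directed edges certified in $W$. By Fubini, almost every $\zeta$ is a member of a \emph{stable} pattern. This means that, on an event of probability at least $1-\delta$ for $\omega\cap(W\setminus W_T)$, all members give the same directed edges certified in $W$, and the edges with an endpoint in $W_T$ have uniformly bounded length. On that event, for large $r$, the occurrence of $A_r$ does not depend on the member.

There are countably many patterns, so some stable pattern is admissible and has a member $\zeta_0\in Z_T$. By Fatou's lemma, $\PP_0(A_r\mid\zeta_0)>1-\delta$ for large $r$. Stability now gives \eqref{seed}.

\textbf{Step 3: renormalization.} Fix such a pattern and a large $r$. Identify $(i,j)\in\{0,\dots,I\}^2$ with the site $v=r(ip^++jp^-)$, where $I=\lfloor L/2r\rfloor$. Define vertices $x_v$ of $\cP$ recursively. If $(i,j)\in[0,m]^2$, the candidates for $x_v$ are all the seeds in $B(v,r/50)$. Otherwise they are the seeds in this ball to which $x_{v-rp^+}$ or $x_{v-rp^-}$ leads. Let $x_v$ be the candidate with least first coordinate, if there is one.

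The site $v$ \emph{fails} if $x_v$ exists and $\cP-x_v\notin A_r$, or if $(i,j)\in[0,m]^2$ and $x_v$ does not exist. If $x_v$ exists and $v$ does not fail, then by the choice of $\Pi$ both sites $v+rp^\pm$ have candidates.

Let $\mathcal F_t$ be generated by $\cP\cap\{y_1\le t\}$. Then $(x_v)_1+T$ is a stopping time, at which $x_v$ is known. By the strong Markov property and \eqref{seed}, $v$ fails with probability at most $3\delta$ given $\mathcal F_{v_1-r/2}$. Given that $\sigma$-field, its failure depends only on the points in $B(v,Cr)\cap\{y_1\le v_1+1.2r\}$, with $C$ absolute. Using alternate values of $i+j$, and well-separated sites for each value, we see that a given set $S$ of sites all fail with probability at most $(3\delta)^{|S|/C}$.

For small $\delta$, Lemma \ref{oriented} applies. It gives a site $v$ with index in $[I-m,I]^2$ for which $x_v$ exists. Every $x_v$ is joined within $B(0,2L)$ to a seed in $B(0,Cmr)$. This proves \eqref{H}.
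\end{proof}

\subsection{Local uniqueness}
By (F1), applied to $\max\{k_n,\lfloor\log^2n\rfloor\}$, it is enough to treat two cases:
\begin{enumerate}
\item[(I)] $k_n=k$ is fixed and satisfies \eqref{H}, and $\rho$ is uniformly continuous;
\item[(II)] $k=k_n\to\infty$ and $k\le\log^2n$.
\end{enumerate}
Constants $c,C$ may depend on $D$ and $\rho$, and in case (I) on $k$. We always take $n$ large.

Put $N=1/\bar\veps_n$ and $\Omega=ND$. Let $X$ be a Poisson process on $\Omega$ with intensity $k\rho(\cdot/N)$. The event $|X|=n$ has probability at least $cn^{-1/2}$, and conditionally on it $X$ has the law of $NX_n$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-a})$ for every $a$. By Borel--Cantelli, such an event almost surely holds for $NX_n$ for all large $n$. For $u:X\to\R$ define the measure
\[ \cE_u:=k^{-2}\sum_{x\in X}\sum_{y\sim x}|u(x)-u(y)|\,\delta_x,\qquad\text{so that}\quad GTV(u)=N^{1-d}\cE_u(\Omega). \]

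Near its boundary, $D$ is locally bi-Lipschitz equivalent to a half-space. This gives the following standard properties, for some $M=M(D)\ge10$ and all $x,y,z\in\Omega$. Here \emph{depth} means distance to $\partial\Omega$.
\begin{enumerate}
\item[(G1)] For $r\le\operatorname{diam}\Omega$, the set $\Omega\cap B(x,r)$ contains a ball of radius $r/M$.
\item[(G2)] A curve in $\Omega$ of length at most $M|x-y|$ joins $x$ to $y$, at depth at least $1/M$ times the smaller of their depths.
\item[(G3)] If $x,y\notin B(z,Ms)$ and $|x-y|\le N/M$, a curve in $\Omega\setminus B(z,s)$ of length at most $M|x-y|$ joins them.
\end{enumerate}
By (G1), an edge of length about $t$ forces a nearby grid cube in $\Omega$, of side $ct$, to contain at most $k+1$ points. Summing over dyadic $t$ gives, for $r\ge C$,
\begin{equation}\label{long}
\PP(\text{an edge longer than $r$ has an endpoint in }B(x,s))\le C(1+s)^de^{-cr^d}.
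\end{equation}

A vertex is \emph{$R$-large} if its component has Euclidean diameter at least $R$. Let $\mathcal V(x,R)$ be the event that every point of $\Omega\cap B(x,10R)$ is within $R$ of an $R$-large vertex, and that any two $R$-large vertices in $B(x,10R)$ are joined within $B(x,C_0R)$. Our main auxiliary result is the following.

\begin{proposition}\label{unique}
For a suitable $C_0$ we have $\PP(\mathcal V(x,R))\ge1-Ce^{-R^c}$, for all $x\in\Omega$ and $1\le R\le N^{1/2}$.
\end{proposition}

We first construct a backbone. A \emph{$K$-net} is a maximal $K$-separated set. Fix a $K$-net $\mathcal N$ of $\Omega$, and let $y(x)$ be the point of $\mathcal N$ nearest to $x$. We define \emph{good} points $y\in\mathcal N$ and vertices $a_y\in B(y,K)$, called \emph{anchors}. Goodness of $y$ will depend only on $X\cap B(y,10MK)$. It will imply:
\begin{equation}\label{good}
\begin{gathered}
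\text{for all $y'\in\mathcal N$ with $|y-y'|\le3K$, the anchors $a_y,a_{y'}$ exist}\\
\text{and are joined by a path certified in $B(y,10MK)$.}
\end{gathered}
\end{equation}

In case (II), fix $K$ with $\rho_{max}|B(0,13K)|<1/2$, and let $a_y$ be the vertex of $B(y,K)$ nearest to $y$. Call $y$ good if $B(y,13K)$ has at most $k$ points and the anchors in \eqref{good} exist. All vertices of $B(y,4K)$ are then mutually adjacent. The probability that $y$ is good tends to one, uniformly in $y$.

In case (I), $K$ is large. Choose $y^*$ with $B(y^*,K/M)\subset\Omega\cap B(y,K)$. Consider the vertices on paths of diameter at least $\sqrt K$ certified in $B(y^*,K/M)$, and let $a_y$ be the one nearest to $y^*$. Call $y$ good if \eqref{good} holds and
\begin{enumerate}
\item[(a)] $B(y,6K)$ has at most $2k\rho_{max}|B(0,6K)|$ points;
\item[(b)] every ball of radius $\sqrt K$ inside $B(y^*,K/M)$ has more than $k+1$ points.
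\end{enumerate}

In this case too, $y$ is good with probability tending to one, uniformly in $y$, as $n\to\infty$ and then $K\to\infty$. To see this, let $a(z)$ be the point of $\cC_\infty$ nearest to $z$. By (F2), the vertices of $B(0,m)$ that are connected to a large distance are, with high probability, joined to $a(0)$ within a bounded ball. Together with \eqref{H} and isotropy, this gives
\[ \inf_{|z|\le L}\PP\big(\text{$a(0)$ and $a(z)$ are joined by a path certified in $B(0,4L)$}\big)\to1. \]
(For bounded $z$, (F2) alone suffices.) Apply this with $L=K/(4M^2)$ to boundedly many consecutive points on the curve (G2) from $y^*$ to $y'^*$. Note that $a_y=a(y^*)$ with probability tending to one. By scaling, these statements are uniform over intensities in $[k\rho_{min},k\rho_{max}]$. Finally, by uniform continuity, $X\cap B(y,10MK)$ is within total variation distance $o(1)$ of a homogeneous process restricted to $\Omega\cap B(y,10MK)$.

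A \emph{chain} is a sequence of good points with steps at most $3K$. A point of $\mathcal N$ is \emph{$r$-long} if it lies on a chain of diameter at least $r$. Let $\mathcal U(x,r)$ be the following event.
\begin{enumerate}
\item[(U1)] $B(x,r)$ contains an $r$-long point. Any two $r$-long points in $B(x,5r)$ are joined by a chain in $B(x,20Mr)$.
\item[(U2)] Every path with edges of length at most $r$ that starts in $B(x,2r)$ and leaves $B(x,4r)$ has a vertex $x'\in B(x,4r)$ for which $y(x')$ is $r$-long.
\end{enumerate}
For $r\ge10MK$ this event is determined by $X\cap B(x,21Mr)$.

\begin{lemma}\label{backbone}
In case (I) let $K$ be large enough. There are $r_0$ and $\lambda>1$ such that $\PP(\mathcal U(x,r_j)^c)\le e^{-2^j}$ for all $x\in\Omega$ and $r_j=\lambda^jr_0\le N^{1/2}$.
\end{lemma}

\begin{proof}
Let $r=r_j$, $r'=\lambda r$ and $s=50Mr$. Take an $r$-net of $\Omega$. Suppose that its points $z\in B(x,20Mr')$ at which $\mathcal U(z,r)$ fails all lie in one ball $B(z_0,s)$. Suppose also that no edge with an endpoint in $B(x,4r')$ is longer than $r$. We show that $\mathcal U(x,r')$ holds if $\lambda=\lambda(M)$ is large.

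Let $\mathcal K$ be the set of $r$-long points in $B(x,7r')\setminus B(z_0,2Ms)$. By (G3), any two of them are joined by a curve in $B(x,15Mr')\setminus B(z_0,2s)$. Applying (U1) at the net points along this curve joins them by a chain in $B(x,20Mr')$. By (U1) again, $\mathcal K$ comes within $C(M)r$ of every point of $\Omega\cap B(x,6r')$. So $\mathcal K$ meets $B(x,r')$, and its points are $r'$-long. An $r'$-long point of $B(x,5r')$ lies on a chain of diameter at least $r'$ in $B(x,7r')$, and this chain meets $\mathcal K$. This proves (U1) at scale $r'$.

Now take a path from $B(x,2r')$ that leaves $B(x,4r')$. Before it first leaves $B(x,3r')$, it visits a vertex farther than $2Ms+7r$ from $z_0$. Apply (U2) at the nearest point of the $r$-net. This gives a vertex $x'\in B(x,4r')$ with $y(x')\in\mathcal K$, which proves (U2) at scale $r'$.

Let $p_j=\sup_x\PP(\mathcal U(x,r_j)^c)$. Independence and \eqref{long} give
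\[ p_{j+1}\le C_1p_j^2+C_1e^{-cr_j^d}, \]
with $c$ and $C_1\ge1$ independent of $K$. If $r_0$ is large and $2C_1p_0\le e^{-1}$, induction gives $2C_1p_j\le e^{-2^j}$. By (G2), $\mathcal U(x,r_0)$ holds when all points of $\mathcal N\cap B(x,20Mr_0)$ are good. So $p_0$ is small in case (I) with $r_0=10MK$, and in case (II) with any fixed large $r_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
We may assume that $R$ is large. Let $\ell$ be the largest $r_j$ below $R^{1/(2d+4)}$. Let $\mathcal H$ be the event that, in $B(x,C_0R)$, $\mathcal U(z,\ell)$ holds on an $\ell$-net of $\Omega$ and no vertex has an edge longer than $\ell$. Then $\PP(\mathcal H^c)\le Ce^{-R^c}$.

Call the anchor of an $\ell$-long point a \emph{hub}. Call a vertex $x'$ a \emph{contact} if $y(x')$ is $\ell$-long. On $\mathcal H$ the following hold in $\Omega\cap B(x,20R)$, by (U1), (U2) and (G2):
\begin{itemize}
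\item every point is within $3\ell$ of a hub;
\item any two hubs $a,a'$ are joined within $B(a,C(|a-a'|+\ell))$;
\item every path of diameter at least $10\ell$ contains a contact.
\end{itemize}
Hubs are therefore $R$-large. It remains to join each $R$-large vertex $x_1\in B(x,10R)$ to a hub within $B(x_1,R)$. In case (II) a contact is equal or adjacent to a hub, so we are done. Assume case (I).

\textbf{Step 1: resampling.} Fix $z$ in the $\ell$-net, and put $B_i=B(z,i\ell^2)$ for $1\le i\le I:=\lfloor R/(3\ell^2)\rfloor$. Condition on $X\cap B_1$, and fix $x_1,x_2\in X\cap B(z,3\ell)$. Let $J_i$ be the event that they are joined by a path certified in $B_i$. For $i<I$, let $g$ be the measure with density
\[ \exp\big((|y-z|-(i+\tfrac12)\ell^2)/\ell\big). \]
Let $\Xi$ be an independent Poisson process with intensity $g$, restricted to those $\xi$ with $B(\xi,4K)\subset B_{i+1}\setminus B_i$. In the union of the balls $B(\xi,4K)$, $\xi\in\Xi$, delete each point of $X$ with probability $1/2$ and add an independent Poisson process of half the intensity of $X$. Given $X\cap B_i$, the resulting process $X'$ has the same law as $X$.

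Suppose that $\mathcal H$ holds, that $x_1\in B(x,10R)$ is $R$-large, and that $x_2$ is a hub. We claim that
\begin{equation}\label{surgery}
\PP(X'\in J_{i+1}\mid X)\ge q:=c\ell^{-d}.
\end{equation}

\textbf{Step 2: proof of the claim.} Take a path $\gamma$ from $x_1$ that leaves $B_I$. Let $T_s$ be the $C_2\ell$-neighborhood of its first $s$ vertices, where $C_2$ is a large constant. A translation by at most $\ell$ changes $g$ by a factor at most $e$, so $g(T_{s+1})\le4g(T_s)$. Stop $\gamma$ when $g(T_s)$ first reaches $1$, and write $T=T_s$. Then $1\le g(T)\le4$ and $T\subset B_{i+1}$. Moreover,
\begin{equation}\label{inner}
g\big(B(z,i\ell^2+C\ell)\big)\le CR^de^{-\ell/2}\ll\ell^{-d}.
\end{equation}
Hence the stopped path leaves $B_i$, and each of its vertices is within $C\ell$ of one of its contacts.

Let $S$ be the union of the balls $B(y(x')^*,1)$ over these contacts $x'$. The set $T$ lies within $C\ell$ of $S$, so $g(S)\ge c\ell^{-d}$. By \eqref{inner}, with probability at least $c\ell^{-d}$ the process $\Xi$ has exactly one point $\xi$ in $T$, and $\xi\in S$. Say $\xi\in B(y^*,1)$, where $y=y(x')$.

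Joining hubs near successive vertices of $\gamma$ gives a path $\gamma'$ from $x_2$ to $a_y$ that stays within $C\ell$ of $\gamma$. For $C_2$ large, the resampled balls other than $B(\xi,4K)$ meet neither $B(\xi,4K)$ nor the edge balls of $\gamma$ and $\gamma'$.

With probability at least $c$, exactly one point $w$ is added in $B(\xi,4K)$, and $w\in B(y^*,1)$. Both paths start outside $B(w,3K)$ and enter it. Stop each at its first vertex in that ball. By (a), with probability at least $c$ the points deleted in $B(\xi,4K)$ are exactly those of $B(w,3K)$ other than these end vertices.

By (b), an edge ball of $X$ containing $w$ has radius less than $\sqrt K$, so both endpoints of its edge lie in $B(w,3K)$. Neither stopped path has such an edge, so both survive. Since $k\ge2$, the point $w$ is adjacent to their end vertices. This proves \eqref{surgery}.

\textbf{Step 3: iteration.} Let $E_i$ be the event that the inequality \eqref{surgery} holds. It is determined by $X\cap B_{i+1}$. Put $t=\PP(E_i\mid X\cap B_i)$. By the equality of laws, $\PP(J_{i+1}\mid X\cap B_i)\ge qt$. Therefore
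\[ \PP(E_i\setminus J_{i+1}\mid X\cap B_i)\le\min\{t,1-qt\}\le(1+q)^{-1}. \]
So the probability that all the $E_i$ hold and $J_I$ fails is at most $(1+q)^{1-I}\le e^{-c\sqrt R}$. Sum over $z$ and over the pairs $x_1,x_2$, whose expected number is polynomial in $R$.
\end{proof}

We also need a law of large numbers. Let $F_n(x,X)$ be uniformly bounded and determined by $x$ and $X\cap B(x,N^{1/2})$. For each $\epsilon>0$, w.o.p.,
\begin{equation}\label{LLN}
\Big|\frac1n\sum_{x\in X}F_n(x,X)-\int_D\EE F_n(Nx,X\cup\{Nx\})\,d\nu(x)\Big|\le\epsilon.
\end{equation}
Indeed, the integral is the mean of the first term, by the Mecke formula. Split the sum over cubes of side $N^{1/2}$, each of which w.o.p.\ has at most $CkN^{d/2}$ points. Then apply Hoeffding's inequality to $3^d$ families of independent truncated sums.

From now on put $L_n=N^{1/(4d)}$ and $R_n=L_n^{1/(10d)}$.

\begin{lemma}\label{giant}
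Almost surely, $N\cC_n$ is eventually the set of $R_n$-large vertices, $|\cC_n|/n\to\theta_\kappa$, and $\mu_n\to\nu$ weakly.
\end{lemma}

\begin{proof}
W.o.p., $\mathcal V(x,R_n)$ holds on a unit net of $\Omega$. The $R_n$-large vertices then form one component, and w.o.p.\ every other component has at most $CkR_n^d=o(n)$ vertices.

On $\mathcal V(x,R)$, the $R$-large vertices near $x$ are $2R$-large. By Proposition \ref{unique} at dyadic scales and Cauchy--Schwarz, the expected number of vertices that are $T$-large but not $R_n$-large is at most $Cne^{-T^c}$. For $x\in D$, the probability that an added point $Nx$ is $T$-large tends to $\theta_\kappa$ as $n\to\infty$ and then $T\to\infty$. This follows from local convergence to a homogeneous process in case (I), and from the goodness of all nearby net points in case (II). Now apply \eqref{LLN} to $\varphi(x/N)\one\{x\text{ is $R_n$-large}\}$, for $\varphi$ in a countable dense subset of $C(\overline D)$. Edges longer than $R_n$ can be ignored, by \eqref{long}.
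\end{proof}

\subsection{Coarse graining}
Given $u:X\to\R$, define $u^R$ as follows. On $R$-large vertices it equals $u$. On any other component it is constant, equal to the value of $u$ at the nearest $R$-large vertex. At a point of $\Omega\setminus X$ it takes its value at the nearest vertex. Clearly $\cE_{u^R}\le\cE_u$. If $\mathcal V(x,R)$ holds for some $x$ within distance $1$ of $y$, summing along a connecting path gives
\begin{equation}\label{osc}
\osc_{\Omega\cap B(y,R)}u^R\le k^2\cE_u(B(y,CR)).
\end{equation}
For a cube $Q$, let $tQ$ be its concentric dilate, and let $w_Q$ be the mean of $w$ over $Q$.

\begin{lemma}\label{AT}
Let $Q$ be a cube of side $L\le N$ with $2Q\subset\Omega$. Let $L^{1/(20d)}\le R\le L^{1/(10d)}$ and $k\le R$. With probability at least $1-Ce^{-L^c}$, for every $u$ there is a function $v$ on $Q$ such that
\[ |Dv|(Q)\le C\cE_u(2Q),\qquad\int_Q|u^R-v|+\sum_{x\in X\cap Q}|u^R(x)-v(x)|\le L^{1/2}\cE_u(2Q). \]
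The function $v$ is constant on the cells of a deterministic grid with mesh of order one. In particular, the Poincar\'e inequality for $v$ gives
\begin{equation}\label{poincare}
\int_Q|u^R-(u^R)_Q|\le CL\,\cE_u(2Q).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Divide $Q$ into equal cells of side between $K/2d$ and $K/d$. A cell with center $z$ is good if $y(z)$ is good and, in case (II), the cell has at least $ck$ points. On a good cell let $a$ be $u^R(a_{y(z)})$ in case (I), and the mean of $u^R$ over the vertices of the cell in case (II). On a bad cell let $a=u^R(z)$.

For adjacent good cells, $|\nabla a|\le C\cE_u(B(z,C))$. In case (I) this follows from \eqref{good}. In case (II) it holds because all vertices of the two cells are mutually adjacent.

With the stated probability, $\mathcal V(x,R)$ holds on a unit net of $Q$, every cell has at most $R^2$ points, and the bad cells are $(\frac1{8d},R)$-sparse. The last property is Lemma \ref{erase}(a); in case (I) it is our final requirement on $K$. Let $v$ be given by Lemma \ref{erase}(b). The bound on $|Dv|$ follows. By \eqref{osc},
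\[ \sum_{\rm cells}\sup_{\rm cell}|u^R-v|\le CR\cdot k^2R^d\,\cE_u(2Q). \]
Multiply by $R^2$, and note that $R^{d+5}\ll L^{1/2}$.
\end{proof}

In case (I), Proposition \ref{unique} and Lemma \ref{AT} also hold for $X=\cP$ and $\Omega=\R^d$, at all scales, with the same proofs.

Write $\hat u=u^{R_n}$. It depends only on the values of $u$ on the largest component. For fixed $s\ge1$, Proposition \ref{unique} at scale $sL_n$ shows that w.o.p.\ \eqref{osc} holds everywhere, with $\hat u$ for $u^R$ and $sL_n$ for $R$. Since $k^2L_n^d\ll N^{1/2}$, integration gives
\begin{equation}\label{crude}
\int_\Omega\osc_{\Omega\cap B(y,sL_n)}\hat u\;dy\le N^{1/2}\cE_u(\Omega)\qquad\text{for all }u.
\end{equation}

\begin{proposition}\label{global}
Almost surely, for all large $n$ and every $u:\cC_n\to\R$ there is $v\in BV(D)$ with
\[ |Dv|(D)\le C\,GTV(u),\qquad\|\hat u(N\cdot)-v\|_{L^1(D)}\le N^{-1/2}GTV(u). \]
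Moreover, for every Lipschitz function $g$,
\begin{equation}\label{transfer}
\|u-g\|_{L^1(\mu_n)}\le C\|v-g\|_{L^1(D)}+CN^{-1/2}\big(GTV(u)+\Lip g\big).
\end{equation}
\end{proposition}

\begin{proof}
Work in $\Omega$, with a grid of mesh $L_n$. For each grid cube $P$ meeting $\Omega$, use (G1) to choose a cube $Q_P$ of side $L_n$, within $CL_n$ of $P$, whose center has depth at least $2MdL_n$. Put $v=\hat u_{Q_P}$ on $P\cap\Omega$.

Let $P,P'$ be adjacent. By (G2), $Q_P$ and $Q_{P'}$ are linked by boundedly many cubes of side $L_n$, whose doubles lie in $\Omega$, such that consecutive cubes share half their volume. W.o.p.\ \eqref{poincare} holds in all these cubes. So $L_n^{d-1}|\hat u_{Q_P}-\hat u_{Q_{P'}}|\le C\cE_u(CP)$. Summing and rescaling gives the first bound. The second follows from \eqref{crude}.

For a vertex $x$ of the largest component and $y\in\Omega\cap B(x,L_n)$,
\[ |u(x)-g(x/N)|\le|\hat u(y)-g(y/N)|+\osc_{\Omega\cap B(y,L_n)}\hat u+(L_n/N)\Lip g. \]
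Average over $y$ and sum over $x$. W.o.p.\ each ball of radius $L_n$ has at most $CkL_n^d$ vertices. So (G1), \eqref{crude} and Lemma \ref{giant} give \eqref{transfer}.
\end{proof}

\subsection{Proof of compactness}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $v_n$ correspond to $u_n$ in Proposition \ref{global}, and let $c_n$ be its mean. The Poincar\'e inequality in $D$ and \eqref{transfer} give
\begin{equation}\label{dP}
\|u_n-c_n\|_{L^1(\mu_n)}\le C\,GTV(u_n).
\end{equation}
So $c_n$ is bounded, and $v_n$ is bounded in $BV(D)$. Along a subsequence, $v_n\to u$ in $L^1(D)$. Apply \eqref{TL} and \eqref{transfer} with $g$ close to $u$ in $L^1(D)$. This gives $(\mu_n,u_n)\to(\nu,u)$.
\end{proof}

Limits in $TL^1$ are unique. Hence the same argument shows that
\begin{equation}\label{ident}
\hat u_n(N\cdot)\to u\ \text{ in }L^1(D)\quad\text{if $(\mu_n,u_n)\to(\nu,u)$ and $GTV(u_n)$ is bounded.}
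\end{equation}

\subsection{Proof of $\Gamma$-convergence}
Fix a closed cube $U\subset D$, and use coordinates parallel to its sides. For $Q=z+[0,L)^d$ put $Q^j=Q+Le_j$. Define $\phi_Q^j(y)=1-|y_j-z_j-L|/L$ on $Q\cup Q^j$, and $\phi_Q^j=0$ elsewhere. Then
\[ \int w\,\partial_j\phi_Q^j=L^{d-1}(w_Q-w_{Q^j}). \]
To $u:X\to\R$ we associate a function $w$. In case (I), $w=u^R$ with $R=L^{1/(15d)}$. In case (II), we divide space into cells of a small side $\tau$. On each cell, $w$ is the mean of $u$ over its vertices, or the value of $u$ at the nearest vertex if the cell is empty.

\begin{lemma}\label{local}
For all $\epsilon,p>0$ there are $L$ and $\tau$ with the following property, for large $n$. For each $Q\subset NU$ there is an event of probability at least $1-p$, determined by $X\cap30Q$, on which for all $u$ and $j$
\begin{equation}\label{LI}
\sigma_\kappa\,\rho(z/N)^{1-1/d}\Big|\int w\,\partial_j\phi_Q^j\Big|\le\int\phi_Q^j\,d\cE_u+\epsilon\,\cE_u(10Q).
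\end{equation}
\end{lemma}

\begin{proof}
Put $\bar\rho=\rho(z/N)$. We may take $j=1$ and translate $z$ to $0$. Write $\phi=\phi_Q^1=\phi_0(\cdot/L)$ and $E=\cE_u(10Q)$. Given $\delta>0$, choose a smooth $\psi_0$ with $0\le\psi_0\le\phi_0$ and $\|\partial_1(\phi_0-\psi_0)\|_{L^d}\le\delta$. Put $\psi=\psi_0(\cdot/L)$. The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{smooth}
\Big|\int v\,\partial_1(\phi-\psi)\Big|\le C\delta\,|Dv|(5Q)\qquad\text{for }v\in BV(5Q).
\end{equation}

\textbf{Case (I).} Our event consists of \eqref{LI} and two further conditions. Every ball of radius $R$ centered in $20Q$ has more than $k+1$ points, and every point of $10Q$ is within $R$ of an $R$-large vertex. The first condition makes all edges near $10Q$ shorter than $R$, so the event is determined by $X\cap30Q$. By coupling and scaling, it is enough to show that its probability tends to one as $L\to\infty$, for $X=\cP$, $\bar\rho=1$ and any $R$ comparable to $L^{1/(15d)}$.

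With $f$ from Lemma \ref{flow}, define
\[ \eta:=k^{-2}\sum_x\sum_{y\sim x}f(x,y)\big(\psi(y)-\psi(x)\big)\,\delta_x. \]
Since $f$ is antisymmetric and divergence-free, $\eta$ has total mass zero, and
\begin{equation}\label{calib}
\Big|\int w\,d\eta\Big|=k^{-2}\Big|\sum_x\sum_{y\sim x}\psi(x)f(x,y)\big(w(y)-w(x)\big)\Big|\le\int\phi\,d\cE_u.
\end{equation}
With probability tending to one, $\eta$ is supported in $5Q$, its atoms are at most $CR/L$ in size, and Lemma \ref{AT} applies in $5Q$. The resulting function $v$ satisfies $|Dv|(5Q)\le CE$ and
\begin{equation}\label{replace}
\Big|\int(w-v)\,d\eta\Big|+\Big|\int(w-v)\,\partial_1\phi\Big|\le CRL^{-1/2}E.
\end{equation}

Let $m_L(y)=L\eta(P)/|P|$, where $P$ is the cell of Lemma \ref{AT} containing $Ly$. Point counts and edge lengths have all moments, so $m_L$ is bounded in probability in $L^{2d}(5Q/L)$. By Taylor expansion, the spatial ergodic theorem and Lemma \ref{flow},
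\[ \int m_L\varphi\to\sigma_k\int\varphi\,\partial_1\psi_0\quad\text{in probability, for each continuous }\varphi. \]
The functions with mean zero and total variation at most one are compact in $L^{2d/(2d-1)}(5Q/L)$. So the convergence is uniform over them. Thus, in probability and uniformly in $u$,
\[ \Big|\int v\,d\eta-\sigma_k\int v\,\partial_1\psi\Big|\le o(1)\,|Dv|(5Q). \]
Together with \eqref{smooth}, \eqref{calib} and \eqref{replace}, this gives \eqref{LI} when $\delta$ is small.

\textbf{Case (II).} Our event is that every cell in $20Q$ has between $(1-\tau)k\bar\rho\tau^d$ and $(1+\tau)k\bar\rho\tau^d$ points. For fixed $L$ and $\tau$ its probability tends to one. Put $r=(\alpha_d\bar\rho)^{-1/d}-C\tau$, with $C$ large. On the event, if two cells in $10Q$ are within distance $r$, all their vertices are mutually adjacent. Hence $|Dw|(5Q)\le C_\tau E$, and Jensen's inequality gives
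\[ (1-\tau)^2\bar\rho^{\,2}\iint_{|y|\le r}\psi(x)\,|w(x+y)-w(x)|\,dy\,dx\le\int\phi\,d\cE_u+C_\delta E/L. \]
Replace $|w(x+y)-w(x)|$ by $\pm\operatorname{sgn}(y_1)(w(x+y)-w(x))$ and change variables. The double integral is then at least
\[ \Big|\int(w(x)-w_{5Q})\int_{|y|\le r}\operatorname{sgn}(y_1)\big(\psi(x-y)-\psi(x)\big)\,dy\,dx\Big|. \]
By Taylor expansion and the Poincar\'e inequality, this is at least
\[ \Big|\int w\,\partial_1\psi\Big|\int_{|y|\le r}|y_1|\,dy-C_{\delta,\tau}E/L. \]
Moreover $\bar\rho^{\,2}\int_{|y|\le r}|y_1|\,dy=\sigma_\infty\bar\rho^{\,1-1/d}+O(\tau)$. Use \eqref{smooth}, and choose first $\tau$, then $\delta$, then $L$.
\end{proof}

\begin{proof}[Proof of the liminf inequality in Theorem \ref{gamma}]
Let $(\mu_n,u_n)\to(\nu,u)$. Passing to a subsequence, assume that $GTV(u_n)$ has a finite limit. Assume also that the measures $N^{1-d}\cE_{u_n}$, scaled back to $\overline D$, converge weakly to a measure $\mathfrak e$. Extend $u_n$ to all vertices as $\hat u_n$, which does not change $\cE_{u_n}$. Let $w_n$ be the associated function.

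Fix $U$ and a small $\epsilon>0$. Let $\Lambda$ be a largest cubic array of cubes of side $L$ in $NU$. Call a cube bad if the event of Lemma \ref{local} fails there. For $p$ small, Lemma \ref{erase}(a) shows that the bad cubes are w.o.p.\ $(\epsilon,\log^2n)$-sparse. Apply Lemma \ref{erase}(b) to $a(Q)=(w_n)_Q$, and view the result as a piecewise constant function $v_n$.

Each $a(Q)$ is an average of values of $\hat u_n$ within distance $L_n$ of $Q$. So \eqref{crude} gives
\[ N^{-d}\int|v_n-\hat u_n|\le C_LN^{-1/2}(\log n)^2\,GTV(u_n)\to0. \]
By \eqref{ident}, $v_n(N\cdot)\to u$ in $L^1_{loc}(U^\circ)$.

For each $j$ we have $\sum_Q\phi_Q^j\le1$. Sum \eqref{LI} over the good lattice edges in direction $e_1$. To control the bad edges, use Lemma \ref{erase}(b) together with \eqref{LI} in all directions. This yields
\[ \sigma_\kappa\big(\min_U\rho^{1-1/d}\big)L^{d-1}\sum_{\text{edges }\parallel\,e_1}|\nabla v_n|\le\cE_{u_n}(NU)+C\epsilon\,\cE_{u_n}(\Omega). \]
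Let $n\to\infty$, using lower semicontinuity, and then let $\epsilon\to0$. We obtain
\[ \sigma_\kappa\big(\min_U\rho^{1-1/d}\big)\,|D_eu|(U^\circ)\le\mathfrak e(U), \]
where $e$ is the first axis of $U$.

Only countably many events are needed if $\epsilon$ is rational and $U$ is a rational cube in one of a countable dense set of frames. Tiling by small cubes gives $\sigma_\kappa\rho^{1-1/d}|D_eu|\le\mathfrak e$ as measures on $D$, for a dense set of directions $e$. The least upper bound of the measures $|D_eu|$ is $|Du|$. Hence $\sigma_\kappa TV_\rho(u)\le\mathfrak e(\overline D)=\lim GTV(u_n)$.
\end{proof}

The upper bound does not use \eqref{H}.

\begin{lemma}\label{limsup}
Let $k_n$ be any constant, or be as in case (II). For $u\in C^\infty(\R^d)$, almost surely there are $u_n:X_n\to\R$ with $\max_{X_n}|u_n-u|\to0$ and $\limsup GTV(u_n)\le\sigma_\kappa TV_\rho(u)$.
\end{lemma}

\begin{proof}
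We work in $\Omega$. In case (II) take $u_n(x)=u(x/N)$. For constant $k$, choose $\chi$ within $\epsilon$ of the infimum in \eqref{sigma}, and take a grid of small mesh $\delta$. For each closed grid cube $U_i\subset D$, let $p_i$ and $\rho_i$ be the values of $\nabla u$ and $\rho$ at its center. Let $O_i$ be a rotation taking $p_i$ to $|p_i|e_1$. Put
\[ u_n(x)=u(x/N)+N^{-1}|p_i|\,\rho_i^{-1/d}\,\chi\big(\rho_i^{1/d}O_i(X-x)\big)\quad\text{for }x\in NU_i, \]
and $u_n(x)=u(x/N)$ elsewhere.

In both cases $N|u_n(x)-u_n(y)|\le C(1+|x-y|)$, with $C$ independent of $\delta$. By (F3) and (G1), $\sum_xr_x^d\le Ck|\Omega|\le Cn$. So the edges longer than $T\ge1$ contribute at most $CT^{1-d}$ to $GTV(u_n)$. The other edges contribute $\frac1n\sum_xF_n(x,X)$, where
\[ F_n(x,X)=\frac Nk\sum_{y\sim x,\ |y-x|\le T}|u_n(y)-u_n(x)|. \]
This function is bounded and local, so \eqref{LLN} applies.

Fix $x\in D$. In case (II), the radii $r_y$ near $Nx$ converge in probability to $(\alpha_d\rho(x))^{-1/d}$. So the limit superior of the integrand in \eqref{LLN} is at most $\sigma_\infty\rho(x)^{-1/d}|\nabla u(x)|$. For constant $k$, compare $X$ near $Nx$ in total variation with a process of intensity $k\rho_i$. For almost every $x$, this bounds the limit superior by $(\sigma_k+\epsilon)\rho(x)^{-1/d}|\nabla u(x)|+o_\delta(1)$. Conclude by dominated convergence and a diagonal argument in $\delta$, $T$ and $\epsilon$.
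\end{proof}

\begin{proof}[Proof of the limsup inequality in Theorem \ref{gamma}]
Apply Lemma \ref{limsup} to all polynomials with rational coefficients, and restrict $u_n$ to $\cC_n$. By Lemma \ref{giant} and \eqref{TL}, these are recovery sequences. Every $u\in BV(D)$ is an $L^1$ limit of such polynomials with convergence of $TV_\rho$, by the usual smooth approximation in $BV$. A diagonal argument completes the proof.
\end{proof}

\subsection{Convergence of Cheeger cuts}

\begin{proof}[Proof of Theorem \ref{main}]
Applying \eqref{hn} to the level sets of $u:\cC_n\to\R$, on either side of a median, gives
\begin{equation}\label{coarea}
h_n\,\frac{|\cC_n|}n\,\min_c\|u-c\|_{L^1(\mu_n)}\le GTV(u).
\end{equation}

(i) By Proposition \ref{sigmaH} and (F1), we may assume case (I) or (II). Lemma \ref{giant} gives $|\cC_n|/n\to\theta_\kappa$. Apply \eqref{coarea} to a recovery sequence for the indicator of a solution of \eqref{h}. This gives $\theta_\kappa\limsup h_n\le\sigma_\kappa h$.

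Let $A_n$ solve \eqref{hn}. Taking complements if necessary, assume that $\mu_n(A_n)\le1/2$. The functions $u_n=\one_{A_n}/\mu_n(A_n)$ have norm one, and $GTV(u_n)=h_n|\cC_n|/n$. By Theorem \ref{compact}, any subsequence has a further subsequence converging to some $u$ of norm one. The law of $u_n$ converges to that of $u$, so $\mu_n(A_n)$ stays away from zero. Hence $u=\one_A/\nu(A)$ with $0<\nu(A)\le1/2$, and $\one_{A_n}\to\one_A$ in $TL^1$. The liminf inequality gives
\[ \sigma_\kappa h\le\sigma_\kappa\frac{TV_\rho(\one_A)}{\nu(A)}\le\theta_\kappa\liminf h_n\le\sigma_\kappa h. \]
So $A$ solves \eqref{h}, and $h_n\to\sigma_\kappa h/\theta_\kappa$.

(ii) Here $\sigma_\kappa=0$. Lemma \ref{limsup} gives functions $u_n$ that approach $x\mapsto x_1$ uniformly and have $GTV(u_n)\to0$. A thin slab contains only a small fraction of $X_n$. So along any subsequence with $|\cC_n|\ge cn$, the minimum in \eqref{coarea} stays away from zero. Thus $h_n\to0$ along that subsequence.
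\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Suppose that \eqref{H} holds, and take $D=(0,1)^d$ and $\rho=1$. If $\sigma_k$ were zero, the functions just used in (ii) would contradict \eqref{dP}. With Proposition \ref{sigmaH}, this shows that \eqref{H} is equivalent to $\sigma_k>0$. Property \eqref{H} fails for $k=1$, by (F2). Appendix \ref{appA} proves it for large $k$ in each dimension, and for $k=2$ in high dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that nonnegative random variables $Z_{n,k}$ tend to zero almost surely for each fixed $k$. By Egorov's theorem and Borel--Cantelli, there are deterministic integers $\kappa_n\to\infty$, with $\kappa_n=o(n)$, such that $\max_{k\le\kappa_n}Z_{n,k}\to0$ almost surely. The indices with $k_n>\kappa_n$ are covered by Theorem \ref{main}, applied to $\max\{k_n,\kappa_n\}$.

For (a) and $k\geq k_*(d)$, let $Z_{n,k}$ be the largest $TL^1$ distance from a solution of \eqref{hn} to the compact set of solutions of \eqref{h}.

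For (b), let $Z_{n,k}$ be the indicator that the graph is connected. We check that it eventually vanishes for fixed $k$. Suppose that $B(z,1)$ has exactly $k+1$ points and $B(z,10)$ has no others. Suppose also that every unit ball centered on $\partial B(z,11)$ has more than $k$ points. Then the points of $B(z,1)$ form a component. In the interior of $\Omega$ this local event has probability bounded below, so w.o.p.\ it occurs somewhere.
\end{proof}

\appendix

\section{Verification of (\ref{H})}\label{appA}

In both arguments we use a square lattice in a plane through $0$, with its diagonal along $e_1$. We choose $I$ in Lemma \ref{oriented} so that the far corner is at bounded distance from $Le_1$.

\subsection*{Large $k$}
Take mesh $K$ with $|B(0,13K)|<1/2$. A site $v$ fails if $B(v,K)$ is empty or $B(v,13K)$ has more than $k$ points. Failures have a fixed range of dependence, and their probability tends to zero as $k\to\infty$. Points within $K$ of neighboring sites that do not fail are adjacent. Lemma \ref{oriented} gives \eqref{H}.

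\subsection*{The case $k=2$ in high dimension}
In this part $c$ and $C$ are absolute constants. Scale $\cP$ so that a unit ball contains one point on average, and take mesh $3$. Group the sites into square blocks of side $30d^2$, indexed by $\{0,\dots,I\}^2$.

\textbf{Searches.} We maintain a revealed region $V$ and a finite set of \emph{known} points that includes $\cP\cap V$. Initially $V$ is empty, and the known points are fictitious \emph{roots}, one at each site of the blocks in $[0,m]^2$.

A \emph{search} from a known point $x$ goes as follows. Replace $\cP\cap V$ by an independent Poisson process on $V$, obtaining a Poisson process independent of the past. Grow a ball about $x$ until it contains a prescribed number, one or two, of points of this process, or until its radius reaches $1.1$. Add the ball to $V$. The points found become known, with parent $x$. The search \emph{succeeds} if it finds the prescribed number of points, they are at distance at least $0.9$ from $x$, and they are farther than $1.1$ from each other and from all other known points.

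A known point is \emph{free} if it has not been searched from, is at distance at least $0.9$ from its parent (if any), and is farther than $1.1$ from all other known points. We search only from free points. The points found by a successful search lie outside the old region $V$, so they belong to $\cP$. They are free, and all other free points remain free.

Suppose that $y$ is found at distance $t\geq0.9$ from $x$, and that $w$ is a known point at distance $s\ge0.9$ from $x$. The direction of $y-x$ is uniform. Except with probability $e^{-d/200}$, its cosine with $w-x$ is below $0.1$, and then
\[ |y-w|^2\ge0.9(t^2+s^2)>1.1^2. \]
The same estimate applies to two points found together. Below, $B(x,3)$ never contains more than $Cd^6$ known points. So each search fails with conditional probability at most $e^{-cd}$.

\textbf{Moves.} A \emph{move} from a free point $x$ towards a site $v$ consists of a search for one point $y$ from $x$, followed by a search for two points $z_1,z_2$ from $y$. Let $z_1$ be the nearer of the two. The move \emph{branches} if $|z_2-y|<|y-x|$. Ignoring the cap on the radius, this has probability $1/4$, the probability that an exponential variable exceeds the sum of two independent copies.

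Suppose that both searches succeed. The only point of $\cP$ that can be closer to $x$ than $y$ is the parent of $x$. So $x\sim y$, unless $x$ is a root. Likewise $y\sim z_1$, and $y\sim z_2$ if the move branches.

Put $e=(x-v)/|x-v|$, or any unit vector if $x=v$. If the move branches, continue from the $z_i$ with smaller $z_i\cdot e$ and \emph{store} the other. Otherwise continue from $z_1$. Directions are uniform and independent of distances, so the mean displacement along $e$ is at most $-c/\sqrt d$. When $|x-v|\ge d$, the change in distance to $v$ exceeds the displacement along $e$ by at most $3/d$.

\textbf{Attempts.} An \emph{attempt} at $v$ consists of $d^2$ moves towards $v$, from a free point within $5d^2+3$ of $v$. It is abandoned if a search fails. It \emph{succeeds} if no search fails and at least four points are stored within $5d^2$ of $v$.

An attempt fails with conditional probability at most $e^{-cd}$. Indeed, except with such probability, the last $d$ moves branch at least four times. If the trajectory ever comes within $d$ of $v$, these stored points are within $5d^2$ of $v$. If it does not, Azuma's inequality shows that, except with probability $e^{-cd}$, it ends within $5d^2+3-cd^{3/2}$ of $v$. These stored points are within $3d$ of its end, so the same conclusion holds.

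After a successful attempt, assign one of the four stored points to each neighboring site. As long as some unattempted site has a free root or a free assigned point, make an attempt there from that point. An attempt at $v$ stays within $8d^2$ of $v$ and creates at most $3d^2$ known points. This justifies the bound $Cd^6$ above.

\textbf{Conclusion.} Each site is attempted at most once, so all sites of a given set $S$ fail with probability at most $e^{-cd|S|}$. Put a block in $F$ if it, or one of its eight neighbors, contains a failed site. For large $d$, the set $F$ satisfies the hypothesis of Lemma \ref{oriented}.

In a block outside $F$, no failed search comes near the roots or the assigned points. They stay free until they are used. Hence, along a path of such blocks starting in $[0,m]^2$, every site is attempted and succeeds. Every stored point is joined in the graph to a point within $1.1$ of a root. This proves \eqref{H}.

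\section{The lattice lemmas}\label{appB}

\begin{proof}[Proof of Lemma \ref{erase}]
(a) There are at most $|\Lambda|C^j$ connected sets of size $j$. Each contains more than $\delta j$ sites of $\mathcal B$ with probability at most $2^jp^{\delta j/(2b+1)^d}$. Sum over $j\ge m$.

(b) First let $a$ be an indicator function. Link two edges with $\nabla a\ne0$ if they lie on a common unit square, and let $\Gamma$ be one of the resulting classes. The field $\one_\Gamma\nabla a$ has zero circulation around every unit square. It is therefore the gradient of an integer-valued function $w_\Gamma$, which we normalize to have median zero. The isoperimetric inequality in $\Lambda$, applied to level sets, gives $\sum|w_\Gamma|\le C|\Gamma|^{d/(d-1)}$. Put
\[ v=a-\sum_{|\Gamma|<dm}w_\Gamma. \]
Then $\sum|v-a|\le Cm\sum|\nabla a|$. Also, $\nabla v$ equals $\nabla a$ on the classes with $|\Gamma|\ge dm$, and vanishes elsewhere.

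The endpoints of such a class form a connected set of size between $m$ and $2|\Gamma|$. So at most $4d\delta|\Gamma|\le|\Gamma|/2$ of its edges are bad. This proves the bound on bad edges. For general $a$, apply the construction to $\one_{\{a>t\}}$ and integrate in $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{oriented}]
We use the contour argument of \cite{Du}. Let $Z$ be the set of sites reached from $[0,m]^2$ by paths of the stated kind, including $[0,m]^2$ itself. Suppose that $Z$ misses $[I-m,I]^2$. Then its boundary contains a dual path, with no repeated edge and with $Z$ on its right, from the left or top side of the square to the bottom or right side.

Along this path $x_1-x_2$ goes from at most $-m$ to at least $m$. So its length $j$ is at least $2m$, it has at most $Cj$ possible starting points, and at least half of its steps go right or down. Each such step crosses an edge directed out of $Z$, whose initial site must lie in $F$. The path thus determines at least $j/4$ sites of $F$. The probability that it exists is at most $\sum_{j\ge2m}Cj\,3^j6^{-j}$, which tends to zero.
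\end{proof}

\end{document}
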